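\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tu}{\tilde\theta}
\newcommand{\ts}{\theta_\star}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short convergence proof for adaptive importance sampling\\ with partial biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The SHUS$^\alpha_\rho$ algorithm of Fort, Jourdain, Leli\`evre and Stoltz
samples a multimodal distribution while estimating the probabilities of the
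cells of a partition. It includes Self-Healing Umbrella Sampling and a discrete
form of well-tempered metadynamics. We give a short, self-contained proof of
its convergence theorem. The product of the unnormalized weights controls,
along every trajectory, both the stepsizes and the variation of the bias. One
Poisson equation and Kronecker's lemma then give the limit. No recurrence or
stability property has to be established, and no theorem on stochastic
approximation or adaptive Markov chains is used. The proof treats all parameter
values at once, including a range left open in the original paper.
\end{abstract}

\section{Introduction}

A Metropolis--Hastings chain whose target has several modes may take a very
long time to travel between them. Adaptive biasing methods, such as the
Wang--Landau algorithm~\cite{WL}, Self-Healing Umbrella Sampling
(SHUS)~\cite{SHUS} and well-tempered metadynamics~\cite{BBP}, speed up these
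transitions by lowering the probability of the regions where the chain has
already been.

Let $\pi$ be a probability density on $\X\subset\R^D$ with respect to a
measure $\lambda$. Let $\X_1,\dots,\X_d$, with $d\ge2$, be a measurable
partition of $\X$ into strata, and write $I(x)=i$ when $x\in\X_i$. The unknown
weights of the strata are
\[
\ts(i):=\int_{\X_i}\pi\,\rmd\lambda,\qquad 1\le i\le d.
\]
They are estimated by elements of
$\Theta:=\{\theta\in(0,1)^d:\sum_i\theta(i)=1\}$. Given a function
$\rho:(0,1)\to(0,\infty)$, an estimate $\theta$ defines the biased density
\begin{equation}\label{eq:pitheta}
\pi_\theta:=\frac{\pi}{Z_\theta\,r_\theta},\qquad\text{where}\quad
r_\theta(x):=\rho\big(\theta(I(x))\big),\quad
Z_\theta:=\sum_{i=1}^d\frac{\ts(i)}{\rho(\theta(i))}.
\end{equation}
For $\rho(t)=t$, the strata are equally likely under $\pi_{\ts}$. For
$\rho(t)=t^a$ with $0<a<1$ the bias is only partial, which keeps the importance
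weights more even.

Fort, Jourdain, Leli\`evre and Stoltz~\cite{FJLS18} introduced the
SHUS$^\alpha_\rho$ algorithm, which alternates a Metropolis--Hastings step for
$\pi_{\theta_n}$ with an update of $\theta_n$. Their main
result~\cite[Theorem~3.1]{FJLS18} states that $\theta_n\to\ts$ and that the
samples satisfy the expected ergodic theorems. Their proof, the only one we
know of, extends earlier analyses of the Wang--Landau algorithm~\cite{FJKLS}
and of SHUS~\cite{FJLS17}. Most of its length comes from the possibility that
$\theta_n$ approaches the boundary of $\Theta$, and from the randomness of the
stepsizes. Stopping times at which the lightest strata have been visited in a
prescribed order are used to prove that $\theta_n$ returns infinitely often to
a compact set. The same times serve to bound the stepsizes, in three separate
cases. The conclusion is then drawn from a Lyapunov function, the stability and
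convergence theorems of~\cite{AMP}, and the limit theory of~\cite{FMP}.

The first contribution of this paper is a proof which needs none of these
steps. Its main point is a deterministic estimate,
Proposition~\ref{prop:path}, obtained by following the product of the
unnormalized weights. This estimate makes the usual martingale decomposition
work on the whole of $\Theta$, so that the boundary plays no role. The second
contribution is that the theorem holds under weaker assumptions. In particular,
we settle the case $\alpha=1$, $\mu\in(0,1)$ with a general function $\rho$,
which is left open in~\cite{FJLS18}.

The other ingredients are known. The martingale decomposition through a Poisson
equation is classical~\cite{BMP,AM} and is also used in~\cite{FJLS18};
see~\cite{LV} for an exposition in the uniformly ergodic case. The minorization
and continuity bounds of Lemma~\ref{lem:kernel} are versions
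of~\cite[Proposition~3.1]{FJKLS} and~\cite[Lemma~6.3]{FJLS18}, and we prove
them again. The comparison of a series with an integral
in~\eqref{eq:integral} is of Abel--Dini type, as in the analysis of adaptive
gradient methods~\cite{DHS}. The closest argument in spirit is that of Bena\"im
and Br\'ehier~\cite{BB}, who use Poisson equations to prove directly the
consistency of a reweighted occupation measure for adaptively biased
diffusions. In their setting a positive smoothing kernel keeps the bias
bounded, so the boundary problem does not arise.

Section~\ref{sec:algo} recalls the algorithm. Section~\ref{sec:results} states
the theorem and the two propositions on which it rests.
Section~\ref{sec:proofs} contains all the proofs.

\section{The SHUS$^\alpha_\rho$ algorithm}\label{sec:algo}

\subsection{The algorithm}

Fix $\gamma>0$ and a function $g:(0,\infty)\to(0,\infty)$. For
$\theta\in\Theta$, let $P_\theta$ be a Markov kernel which leaves
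$\pi_\theta\,\rmd\lambda$ invariant.

\begin{algo}\label{algo}
Start from a possibly random $(\tu_0,X_0)\in(0,\infty)^d\times\X$. For
$n\ge0$:
\begin{itemize}
\item Set $S_n:=\sum_{i=1}^d\tu_n(i)$, $\theta_n:=\tu_n/S_n$ and
  $\eta_n:=\gamma/g(S_n)$.
\item Conditionally on $\mathcal F_n:=\sigma(\tu_0,X_0,\dots,X_n)$, draw
  $X_{n+1}$ from $P_{\theta_n}(X_n,\cdot)$.
\item For $1\le i\le d$, set
\begin{equation}\label{eq:update}
\tu_{n+1}(i):=\tu_n(i)+\eta_n\,S_n\,r_{\theta_n}(X_{n+1})\,\un_{\X_i}(X_{n+1}).
\end{equation}
\end{itemize}
\end{algo}

The stepsize $\eta_n$ is called $\gamma_{n+1}$ in~\cite{FJLS18}.

\subsection{Relationship with other adaptive techniques}

The SHUS$^\alpha_\rho$ algorithm is Algorithm~\ref{algo} with $g=g_\alpha$,
where
\begin{equation}\label{eq:galpha}
g_\alpha(s):=\big(\ln(1+s)\big)^{\frac{\alpha}{1-\alpha}}
\quad\text{for }\alpha\in(\tfrac12,1),
\qquad g_1(s):=s^\mu\quad\text{for some }\mu>0.
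\end{equation}
The choice $g(s)=s$, $\rho(t)=t$ gives SHUS. The choice $g(s)=s^{1-a}$,
$\rho(t)=t^a$ gives a discrete version of well-tempered
metadynamics~\cite[Section~4]{FJLS18}.

\section{Long-time behavior of the algorithm}\label{sec:results}

We write $\pi(f)=\int_\X f\pi\,\rmd\lambda$, and likewise $\pi_\theta(f)$.

\subsection{General assumptions}

The assumptions on the target and on the kernels are those of~\cite{FJLS18}.
\begin{description}
\item[A1] $\sup_\X\pi<\infty$ and $\min_i\ts(i)>0$.
\item[A2] $P_\theta$ is the Metropolis--Hastings kernel with target
  $\pi_\theta\,\rmd\lambda$ and proposal $q(x,y)\,\rmd\lambda(y)$, where $q$ is
  symmetric and $\inf_{\X^2}q>0$.
\end{description}
Explicitly, with $A_\theta(x,y):=\min\{1,\pi_\theta(y)/\pi_\theta(x)\}$, taken
equal to $1$ when $\pi(x)=0$,
\begin{equation}\label{eq:MH}
P_\theta u(x)=u(x)+\int_\X q(x,y)\,A_\theta(x,y)\,\big(u(y)-u(x)\big)\,\rmd\lambda(y).
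\end{equation}
On $\rho$ and $g$ we assume the following.
\begin{description}
\item[R] The function $\rho$ is non-decreasing and $t\mapsto\rho(t)/t$ is
  non-increasing.
\item[G] The function $g$ is non-decreasing and
  $\displaystyle\int_1^\infty\frac{\rmd s}{s\,g(s)}<\infty$.
\end{description}
Five conditions R1--R5 are imposed on $\rho$ in~\cite{FJLS18}. Assumption~R
consists of the first half of R3 and the first half of R4. All the
functions~\eqref{eq:galpha} satisfy~G, since $\mu>0$ and
$\alpha/(1-\alpha)>1$.

\subsection{Convergence results}

Define the estimated importance weight
\[
W_\theta(x):=\left(\sum_{i=1}^d\frac{\theta(i)}{\rho(\theta(i))}\right)r_\theta(x).
\]

\begin{thm}\label{thm}
Assume A1, A2, R and G. For every $\gamma>0$, every random initial condition
and every bounded measurable $f:\X\to\R$, Algorithm~\ref{algo} satisfies:
\begin{enumerate}
\item[(i)] $\theta_n\to\ts$ almost surely;
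\item[(ii)] $\E[f(X_n)]\to\pi_{\ts}(f)$, and
  $\displaystyle\frac1n\sum_{k=1}^nf(X_k)\to\pi_{\ts}(f)$ almost surely;
\item[(iii)] $\E[W_{\theta_{n-1}}(X_n)f(X_n)]\to\pi(f)$, and
  $\displaystyle\frac1n\sum_{k=1}^nW_{\theta_{k-1}}(X_k)f(X_k)\to\pi(f)$ almost
  surely.
\end{enumerate}
\end{thm}

These are the three conclusions of~\cite[Theorem~3.1]{FJLS18}, which is
therefore contained in Theorem~\ref{thm}. There, the case $\alpha=1$, $\mu<1$
requires $\rho(t)=t^a$; here it does not. Theorem~\ref{thm} also covers
$\rho(t)=t$, which is excluded in~\cite{FJLS18} and is treated
in~\cite{FJLS17} under the additional assumption $\inf_\X\pi>0$.

The proof rests on two propositions. We equip $\Theta$ with the distance
\[
\Delta(\theta,\theta'):=\max_{1\le i\le d}\big|\ln\theta(i)-\ln\theta'(i)\big|.
\]
The first proposition involves no probability.

\begin{prop}\label{prop:path}
Assume R and G, and fix $\tu_0$. There is a constant $K<\infty$ such that, for
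every sequence of points $X_1,X_2,\dots$ used in~\eqref{eq:update}, $(S_n)$
increases to $+\infty$, $(\eta_n)$ is non-increasing, and
\[
\sum_{n\ge0}\eta_n^2\le K,\qquad
\sum_{n\ge0}\eta_{n+1}\,\Delta(\theta_n,\theta_{n+1})\le K.
\]
\end{prop}

The reason is as follows. The sum $S_n$ of the weights hardly changes while the
chain is in a light stratum. Their product, however, is multiplied at every
step by at least $1+c\,\eta_n$ for a constant $c>0$, wherever the chain is.
Since the product is at most $S_n^d$, large steps force $S_n$ to grow, which
makes the later steps small.

The second proposition exploits the fact that the factor $r_{\theta_n}$
in~\eqref{eq:update} cancels the bias in~\eqref{eq:pitheta}, whatever the value
of $\theta_n$.

\begin{prop}\label{prop:series}
Assume A1, A2, R and G. If $f$ is bounded and measurable with $\pi(f)=0$, then
the series
\[
\sum_{n\ge0}\eta_n\,r_{\theta_n}(X_{n+1})\,f(X_{n+1})
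\]
converges almost surely.
\end{prop}

Item~(i) of the theorem is Kronecker's lemma applied to this series.
Items~(ii) and~(iii) then follow by comparison with the fixed kernel $P_{\ts}$.

\section{Proofs}\label{sec:proofs}

For a bounded function $u$ on $\X$, let $\|u\|:=\sup|u|$ and
$\osc u:=\sup u-\inf u$. We use two textbook facts~\cite[Chapter~12]{W}. A
martingale which is bounded in $L^2$ converges almost surely. If $\sum a_n$
converges and $0<b_n\uparrow\infty$, then $b_N^{-1}\sum_{n\le N}b_na_n\to0$
(Kronecker's lemma).

Since $(\tu_n,X_n)$ is a Markov chain, we may assume that $(\tu_0,X_0)$ is
deterministic. The general case follows by integrating with respect to its law,
using dominated convergence for the expectations in (ii) and (iii), whose
integrands are uniformly bounded.

We also normalize $\rho$. By R, $1\le\rho(t)/\rho(s)\le t/s$ for $s\le t$, so
the limit $c:=\rho(1^-)$ is finite and positive. Replacing $(\rho,\gamma)$ by
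$(\rho/c,c\gamma)$ multiplies $\eta_n$ by $c$ and leaves $\pi_\theta$,
$W_\theta$ and the process $(\tu_n,X_n)$ unchanged. We may thus take $c=1$, and
the same inequalities then give
\begin{equation}\label{eq:rho}
t\le\rho(t)\le1,\qquad
\|r_\theta-r_{\theta'}\|\le\|\ln r_\theta-\ln r_{\theta'}\|\le\Delta(\theta,\theta').
\end{equation}

\subsection{Proof of Proposition~\ref{prop:path}}

By~\eqref{eq:update}, $(S_n)$ is increasing, so $(\eta_n)$ is non-increasing.
Set
\[
L_n:=\sum_{i=1}^d\ln\tu_n(i),\qquad \ell_n:=L_{n+1}-L_n.
\]
At step $n$ only the weight with index $j=I(X_{n+1})$ changes, and it is
multiplied by $e^{\ell_n}$. Since $\rho(t)\ge t$,
\begin{equation}\label{eq:ell1}
\ell_n=\ln\left(1+\eta_n\frac{\rho(\theta_n(j))}{\theta_n(j)}\right)
\ge\ln(1+\eta_n)\ge\frac{\eta_n}{1+\eta_0}.
\end{equation}
All the ratios $\tu_{n+1}(i)/\tu_n(i)$ lie in $[1,e^{\ell_n}]$, hence so does
$S_{n+1}/S_n$. Therefore
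\begin{equation}\label{eq:ell2}
\Delta(\theta_n,\theta_{n+1})\le\ell_n.
\end{equation}
Finally $L_{n+1}\le d\ln S_{n+1}$, so that $\eta_{n+1}\le\gamma/g(e^{t/d})$ for
all $t\in[L_n,L_{n+1}]$. Integrating over these consecutive intervals, we
obtain
\begin{equation}\label{eq:integral}
\sum_{n\ge0}\eta_{n+1}\ell_n\le\int_{L_0}^\infty\frac{\gamma\,\rmd t}{g(e^{t/d})}
=\gamma d\int_{e^{L_0/d}}^\infty\frac{\rmd s}{s\,g(s)}<\infty.
\end{equation}
By~\eqref{eq:ell1}, $\eta_{n+1}^2\le\eta_{n+1}\eta_n\le(1+\eta_0)\eta_{n+1}\ell_n$.
Together with~\eqref{eq:ell2} and~\eqref{eq:integral}, this gives both bounds.
In particular $\gamma/g(S_n)=\eta_n\to0$, so $(S_n)$ is unbounded.\qed

\subsection{Proof of Proposition~\ref{prop:series}}

We need the following bounds on the kernels, which are uniform over $\Theta$.

\begin{lem}\label{lem:kernel}
There is $\delta\in(0,1]$ such that, for all $\theta,\theta'\in\Theta$ and all
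bounded measurable $u$,
\begin{equation}\label{eq:kernel}
\osc(P_\theta u)\le(1-\delta)\osc u,\qquad
\|P_\theta u-P_{\theta'}u\|\le2\,\Delta(\theta,\theta')\osc u.
\end{equation}
If $\varphi$ is bounded and measurable with $\pi_\theta(\varphi)=0$, then
$G_\theta\varphi:=\sum_{k\ge0}P_\theta^k\varphi$ converges uniformly, solves
the Poisson equation $u-P_\theta u=\varphi$, and has oscillation at most
$\delta^{-1}\osc\varphi$.
\end{lem}

\begin{proof}
Since $Z_\theta\,\rho(\theta(i))\ge\ts(i)$, we have
$\pi_\theta\le M:=\sup\pi/\min_i\ts(i)$. Hence
$A_\theta(x,y)\ge\pi_\theta(y)/M$, and
$P_\theta(x,\rmd y)\ge\delta\,\pi_\theta(y)\,\rmd\lambda(y)$ with
$\delta:=M^{-1}\inf q$. Thus $P_\theta u-\delta\pi_\theta(u)$ lies between
$(1-\delta)\inf u$ and $(1-\delta)\sup u$, which is the first bound.

If $\pi(x)\pi(y)=0$, then $A_\theta(x,y)$ does not depend on $\theta$.
Otherwise it is the value of the $1$-Lipschitz function
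$z\mapsto\min\{1,e^z\}$ at
$z=\ln(\pi(y)/\pi(x))+\ln r_\theta(x)-\ln r_\theta(y)$. By~\eqref{eq:rho},
$|A_\theta-A_{\theta'}|\le2\Delta(\theta,\theta')$, and the second bound
follows from~\eqref{eq:MH}.

The function $P_\theta^k\varphi$ has mean zero under $\pi_\theta$, so
$\|P_\theta^k\varphi\|\le\osc(P_\theta^k\varphi)\le(1-\delta)^k\osc\varphi$.
Summing over $k$ gives the last assertions.
\end{proof}

Let $f$ be as in the proposition. Below, $C$ denotes constants which depend
only on $\delta$ and $\|f\|$. For every $\theta\in\Theta$,
\[
\pi_\theta(r_\theta f)=\pi(f)/Z_\theta=0.
\]
Fix $x_0\in\X$ and set
$u_\theta:=G_\theta(r_\theta f)-G_\theta(r_\theta f)(x_0)$ and
$v_\theta:=P_\theta u_\theta$. These functions are jointly measurable in
$(\theta,x)$. They satisfy $u_\theta-v_\theta=r_\theta f$ and
$\|v_\theta\|\le\|u_\theta\|\le\osc u_\theta\le C$.

The difference $w:=u_\theta-u_{\theta'}$ vanishes at $x_0$ and satisfies
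\[
w=P_\theta w+(P_\theta-P_{\theta'})u_{\theta'}+(r_\theta-r_{\theta'})f.
\]
Taking oscillations and using~\eqref{eq:rho} and~\eqref{eq:kernel}, we get
$\delta\|w\|\le\delta\osc w\le C\Delta(\theta,\theta')$. Since
$v_\theta=u_\theta-r_\theta f$, it follows that
\begin{equation}\label{eq:vlip}
\|v_\theta-v_{\theta'}\|\le C\,\Delta(\theta,\theta').
\end{equation}

We now split the general term of the series into three parts:
\begin{align*}
\eta_n\,r_{\theta_n}(X_{n+1})f(X_{n+1})
={}&\eta_n\big[u_{\theta_n}(X_{n+1})-v_{\theta_n}(X_n)\big]\\
&+\big[\eta_nv_{\theta_n}(X_n)-\eta_{n+1}v_{\theta_{n+1}}(X_{n+1})\big]\\
&+\big(\eta_{n+1}v_{\theta_{n+1}}-\eta_nv_{\theta_n}\big)(X_{n+1}).
\end{align*}
Each part has a convergent sum, by Proposition~\ref{prop:path}. The first is a
martingale increment bounded by $C\eta_n$; as $\sum\eta_n^2\le K$, the
martingale is bounded in $L^2$ and converges almost surely. The second is
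telescoping, and $\eta_n\|v_{\theta_n}\|\to0$. By~\eqref{eq:vlip}, the third is
bounded in absolute value by
$C\eta_{n+1}\Delta(\theta_n,\theta_{n+1})+C(\eta_n-\eta_{n+1})$, which is
summable.\qed

\subsection{Proof of Theorem~\ref{thm}}

\paragraph{Item (i).}
Fix $i$, and let $a_n$ be the general term of the series in
Proposition~\ref{prop:series} for the function $\un_{\X_i}-\ts(i)$. Set
$Y_n:=\tu_n(i)-\ts(i)S_n$. By~\eqref{eq:update}, $Y_{n+1}-Y_n=S_na_n$. Since
$\sum a_n$ converges almost surely and $S_n\uparrow\infty$, Kronecker's lemma
gives
\[
|\theta_{N+1}(i)-\ts(i)|=\frac{|Y_{N+1}|}{S_{N+1}}
\le\frac1{S_N}\left|Y_0+\sum_{n=0}^NS_na_n\right|\longrightarrow0
\qquad\text{almost surely.}
\]

\paragraph{Item (ii).}
Write $P_\star:=P_{\ts}$ and $\pi_\star:=\pi_{\ts}$. By (i) and A1,
$\Delta(\theta_n,\ts)\to0$. Hence, by~\eqref{eq:kernel}, for every bounded
measurable $h$,
\begin{equation}\label{eq:freeze}
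\|(P_{\theta_n}-P_\star)h\|\to0\qquad\text{almost surely.}
\end{equation}
With $u:=G_{\ts}(f-\pi_\star(f))$, we have
\[
f(X_k)-\pi_\star(f)=\big[u(X_{k+1})-P_{\theta_k}u(X_k)\big]
+\big[u(X_k)-u(X_{k+1})\big]+(P_{\theta_k}-P_\star)u(X_k).
\]
The first term is a bounded martingale increment $\xi_k$. The series
$\sum_{k\ge1}\xi_k/k$ therefore converges almost surely, and
$n^{-1}\sum_{k=1}^n\xi_k\to0$ by Kronecker's lemma. The second term is
telescoping, and the third tends to zero by~\eqref{eq:freeze}. This proves the
law of large numbers.

For the expectations, let $b(h):=\limsup_n|\E[h(X_n)]-\pi_\star(h)|$, and note
that $b(h)\le\osc h$. By~\eqref{eq:freeze} and dominated convergence,
\[
\E[h(X_{n+1})]-\E[P_\star h(X_n)]=\E\big[(P_{\theta_n}-P_\star)h(X_n)\big]\longrightarrow0.
\]
Since $\pi_\star(P_\star h)=\pi_\star(h)$, this gives $b(h)=b(P_\star h)$.
Hence $b(f)=b(P_\star^mf)\le(1-\delta)^m\osc f$ for all $m\ge1$, and $b(f)=0$.

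\paragraph{Item (iii).}
By~\eqref{eq:rho}, $0\le W_\theta\le d$. By (i) and the continuity of $\rho$,
which follows from~R, $\|W_{\theta_n}-W_{\ts}\|\to0$ almost surely. We may thus
replace the weights in (iii) by $W_{\ts}$, using dominated convergence for the
first limit and Ces\`aro's lemma for the second. Finally
$W_{\ts}=Z_{\ts}r_{\ts}$, so that $\pi_\star(W_{\ts}f)=\pi(f)$
by~\eqref{eq:pitheta}. Both limits follow from (ii) applied to
$W_{\ts}f$.\qed

\end{document}
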